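\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\problem}[3]{\begin{center}\fbox{\parbox{0.9\textwidth}{\textsc{#1}\\[2pt]
\emph{Instance:} #2\\[2pt] \emph{Problem:} #3}}\end{center}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\gain}{\mathrm{gain}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}

\title{Computing Socially-Efficient Divisions of a Two-Dimensional Cake}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to divide a two-dimensional cake among $n$ players with additive valuations so as to maximize the utilitarian welfare, when every player must receive one convex piece. On a one-dimensional cake this problem has a constant-factor approximation. Aumann, Dombb and Hassidim left the two-dimensional case open. We show that in the plane no constant factor is achievable in polynomial time unless P=NP, and we determine the best ratio achievable in quasi-polynomial time: it is $\Theta(\log n/\log\log n)$. The upper bound is a deterministic algorithm that competes with arbitrary convex pieces. The lower bound assumes the Exponential Time Hypothesis, and also holds when the pieces are triangles, rectangles of arbitrary orientation, or polygons with a bounded number of vertices.
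\end{abstract}

\section{Introduction}

Suppose that a regional council is leasing out a tract of public land. A farmer cares about the soil, a solar company about the southern slopes, and a flying club about a long stretch of level ground. Each applicant needs a single plot of usable shape, and the council would like the land to produce as much value as possible. How well can it do with a reasonable amount of computation?

This is a question about \emph{cake cutting}, the study of dividing a heterogeneous good among players who value its parts differently. Aumann, Dombb and Hassidim~\cite{ADH13} studied welfare maximization when the cake is a line segment and every player gets an interval. They proved that maximizing the utilitarian welfare is NP-hard and gave a constant-factor approximation. They also posed the two-dimensional case as an open problem, observing that projecting the cake onto a line preserves fairness guarantees but can waste much of the welfare.

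In the plane one must first decide what replaces an interval. Connectivity alone restricts almost nothing, because scattered patches can be joined by arbitrarily thin corridors. Intervals are also exactly the convex subsets of the line, and convexity remains a meaningful requirement in the plane. We therefore ask that every piece be \emph{convex}.

\paragraph{Results.}
We give a deterministic algorithm that approximates the optimal utilitarian welfare within a factor of $O(\log n/\log\log n)$ in quasi-polynomial time (Theorem~\ref{thm:alg}). The divisions it competes with may use convex pieces of any orientation, thinness and number of sides.

We then show that this ratio is optimal up to a constant factor (Theorem~\ref{thm:hard}). Under the Exponential Time Hypothesis (ETH), no quasi-polynomial-time algorithm achieves a ratio of $o(\log n/\log\log n)$. Assuming only P$\neq$NP, no polynomial-time algorithm achieves any constant ratio. Thus the constant-factor guarantee for the line has no analogue in the plane.

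Finally, we consider other shapes. Both lower bounds extend to triangles, to rectangles of arbitrary orientation, and to simple polygons with a bounded number of vertices. For axis-parallel rectangles, a short reduction to the line gives an $O(\log n)$-approximation in polynomial time. We do not know whether a polylogarithmic ratio for convex pieces is achievable in polynomial time.

\paragraph{Related Work.}
On the line, Arunachaleswaran et al.~\cite{ABKR19} improved the ratio of~\cite{ADH13} to $2+o(1)$, using the interval scheduling algorithm of Bar-Noy et al.~\cite{BBFNS01}, and proved APX-hardness. Connected bundles of indivisible items have been studied on paths~\cite{KRS24} and on other graphs~\cite{BDDHS26}. Work on two-dimensional cakes has concentrated on fairness under shape constraints~\cite{SNHA17,SNHA20} and on its price in welfare~\cite{Seg22}. Babaioff and Blumrosen~\cite{BB08} design auctions in which each bidder wants one given convex set, with guarantees that depend on the aspect ratio. We are not aware of an earlier polylogarithmic approximation, or an earlier super-constant lower bound, for the problem considered here.

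Our algorithm builds on two known techniques. One is the construction of cheap balanced cuts from random sampling and planar separators, due to Adamaszek, Har-Peled and Wiese~\cite{AHW19}. The other is the recursive greedy method of Chekuri and P\'al~\cite{CP05}, with the depth reduced to $O(\log n/\log\log n)$ as in~\cite{GLL19,GN20}. The algorithm of~\cite{AHW19} chooses among explicitly listed polygons. In our problem there is no such list, a piece may have too many sides to be guessed, and each player may be served only once.

Our reduction uses the recursive composition of Halperin and Krauthgamer~\cite{HK03}, with a covering test in the style of Feige~\cite{Fei98}. Expanders keep its size small, as in~\cite{INW94}. The tight bounds obtained from this composition for Steiner tree problems assume the Projection Games Conjecture~\cite{GLL19}. We need only a constant-gap PCP, because our geometric construction enforces a separate budget at every node of the recursion. It does so even though players may settle for parts of the regions they value.

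\section{Model and Definitions}

\paragraph{Valuation Functions.}
The cake is the square $[0,1]^2$, and there are $n\geq2$ players. Player $i$ has a probability measure $v_i$ on the cake with a piecewise-constant density. It is given explicitly, as a convex combination of uniform measures on triangles. The triangles may overlap, and all coordinates and coefficients are rational. We write $s\geq n$ for the length of the input.

\paragraph{Convex Divisions.}
A \emph{convex division} is a tuple $A=(A_1,\ldots,A_n)$ of pairwise disjoint open convex subsets of the cake. Pieces may be empty, and some of the cake may be left unallocated. The \emph{utilitarian welfare} of $A$ is $u(A)=\sum_i v_i(A_i)$, and $\OPT$ is the supremum of $u(A)$ over all convex divisions. Giving the whole cake to one player shows that $\OPT\geq1$.

\problem{Convex Utilitarian Optimum}{Valuations $v_1,\ldots,v_n$ on $[0,1]^2$, given as above.}{Find a convex division $A$ for which $u(A)$ is as large as possible.}

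\paragraph{Complexity.}
An algorithm has ratio $\rho$ if it always outputs a division into rational polygons with welfare at least $\OPT/\rho$. A running time is \emph{quasi-polynomial} if it is $2^{(\log s)^{O(1)}}$. ETH~\cite{IP01} implies that 3SAT on $\nu$ variables cannot be solved in time $2^{o(\nu)}$. Logarithms are to base~2, and $t^+=\max\{t,0\}$.

\section{Approximation Algorithm}

We first discretize the cake. We then show that a good division can be taken apart recursively, using few levels and cuts with short descriptions. The algorithm tries all such cuts and handles the resulting regions greedily. Throughout this section,
\[
q=\lceil\log(16n)\rceil,\qquad D=\Big\lceil\frac{\log(16n)}{\log q}\Big\rceil,\qquad r=c_0q^5,
\]
where $c_0\geq1$ is a sufficiently large absolute integer constant. Note that $D\leq q$ and $q^D\geq16n$.

\subsection{The Discretization Procedure}

Let $k=40n^2$. Subdivide every triangle of the input into $k^2$ congruent closed triangles, called \emph{crumbs}, by lines parallel to its sides. Let $Q$ be the set of all vertices of crumbs, so $|Q|=s^{O(1)}$. A \emph{$Q$-polygon} is a closed convex polygon with nonempty interior and vertices in $Q$.

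\begin{lemma}\label{lem:disc}
There are pairwise disjoint $Q$-polygons $P_i$, one for each player in some subset of the players, whose weights $w_i=v_i(P_i)$ satisfy $w_i\geq\OPT/(8n)$ and $\OPT/2\leq\sum_i w_i\leq\OPT$.
\end{lemma}

\begin{proof}
The crumbs of a triangle that touch a given line cover at most a $5/k$ fraction of its area. To see this, map the triangle affinely to an equilateral triangle of side~1. These crumbs then lie in a strip of width $2/k$, which meets the triangle in area at most $2/k$, while the triangle has area $\sqrt3/4$.

Take a division $A$ with $u(A)\geq\frac34\OPT$, and fix a separating line for every pair of nonempty pieces. Let $P_i$ be the convex hull of those crumbs of player $i$ that meet $A_i$ and touch none of the lines separating $A_i$ from other pieces. Each such crumb lies strictly on the side of $A_i$ of all these lines, so the hulls are pairwise disjoint. Moreover $v_i(P_i)\geq v_i(A_i)-5n/k$, and the total loss is at most $1/8\leq\OPT/8$. Discarding the hulls of weight below $\OPT/(8n)$ loses at most another $\OPT/8$. The upper bound holds because the interiors of the remaining hulls form a convex division.
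\end{proof}

We apply a shear $(x,y)\mapsto(x+\kappa y,y)$ to the instance so that the points of $Q$ have distinct $x$-coordinates. Each pair of points excludes at most one value of $\kappa$, so some integer $0\leq\kappa\leq|Q|^2$ works. Let $\Omega$ be an open axis-parallel box containing the sheared cake. We allow pieces anywhere in $\Omega$. At the end we intersect them with the interior of the cake and undo the shear, which changes no values.

\subsection{Splitting the Cake}

Let $S$ be a set of at most $r$ pairwise disjoint closed segments with endpoints in $Q$. From each endpoint draw two open vertical \emph{walls}, one upward and one downward, until they reach a segment of $S$ or the boundary of $\Omega$. This is the usual trapezoidal decomposition~\cite[Chapter~6]{BCKO08}. It has at most $3r+1$ open \emph{cells} and at most $4r$ walls, and every wall has one cell on each side. The cells, with the walls as edges between them, form a planar graph $G(S)$.

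For a set $\Gamma$ of cells, let $U(\Gamma)$ be the union of the cells in $\Gamma$ and of the walls that have both sides in $\Gamma$. This set is open. Its \emph{fence} consists of the segments of $S$, the four sides of $\Omega$, and the closures of the walls not contained in $U(\Gamma)$. The fence has at most $5r+4$ segments, is disjoint from $U(\Gamma)$, and covers the boundary of $U(\Gamma)$.

A \emph{split} is a sequence $U(\Gamma_1),\ldots,U(\Gamma_p)$ obtained from one such set $S$ and pairwise disjoint nonempty sets of cells $\Gamma_1,\ldots,\Gamma_p$. The \emph{parts} $U(\Gamma_j)$ of a split are pairwise disjoint. There are $s^{O(r)}$ splits.

We use the following theorem of Lipton and Tarjan~\cite{LT80}. In a planar graph with $t$ vertices and nonnegative vertex weights of total at most $W$, one can delete $O(\sqrt{tq})$ vertices so that every remaining component has weight at most $W/q$.

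\begin{lemma}\label{lem:split}
Let $\cP$ be a nonempty family of at most $n$ pairwise disjoint $Q$-polygons with positive weights of total $W$. There are a split $U_1,\ldots,U_p$ and a partition of $\cP$ into families $\cP_{\rm stop},\cP_{\rm lost},\cP_1,\ldots,\cP_p$ such that:
\begin{enumerate}
\item $\cP_{\rm stop}$ has at most $r$ polygons;
\item $\cP_{\rm lost}$ has weight at most $W/(2q)$;
\item every $\cP_j$ has weight at most $W/q$, and its polygons lie in $U_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The \emph{spine} of a polygon is the segment joining its leftmost and rightmost vertices. Spines are pairwise disjoint. Draw $r$ polygons independently, with probabilities proportional to their weights. Let $\cP_{\rm stop}$ be the set of drawn polygons and $S$ the set of their spines.

A cell is determined by its top, its bottom and its two bounding $x$-coordinates. Hence at most $(n+1)^2(2n+1)^2<e^{4q}$ trapezoids can occur as cells. Call such a trapezoid \emph{heavy} if the polygons whose spines meet it have weight more than $4qW/r$. The probability that a given heavy trapezoid meets no drawn spine is at most $(1-4q/r)^r\leq e^{-4q}$. We can therefore fix a draw in which every heavy trapezoid meets a drawn spine. Cells are disjoint from $S$, so no cell is heavy.

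For $P\notin\cP_{\rm stop}$, let $\Gamma_P$ be the set of cells met by its spine. The polygon $P$ is disjoint from $S$, so its spine passes between cells only through walls, and $\Gamma_P$ is connected in $G(S)$. We claim that $P\subseteq U(\Gamma_P)$. Every nonempty vertical section of $P$ is connected, avoids $S$, and contains a point of the spine. It therefore lies in a single cell or a single wall, which the spine meets. In the case of a wall, the spine meets the cells on both sides, because neither of its endpoints has the $x$-coordinate of a wall. This proves the claim.

Assign the weight of each $P\notin\cP_{\rm stop}$ to one cell of $\Gamma_P$. Delete $O(\sqrt{rq})$ cells so that each remaining component $\Gamma_j$ of $G(S)$ has weight at most $W/q$. Let $\cP_{\rm lost}$ consist of the polygons $P\notin\cP_{\rm stop}$ for which $\Gamma_P$ contains a deleted cell. Its weight is at most $O(\sqrt{rq})\cdot4qW/r$, which is at most $W/(2q)$ when $c_0$ is large enough. Every other $P\notin\cP_{\rm stop}$ has $\Gamma_P\subseteq\Gamma_j$ for some $j$, and we put it in $\cP_j$. Taking $U_j=U(\Gamma_j)$ completes the proof.
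\end{proof}

The polygons in $\cP_{\rm stop}$ are few, but each may have many sides. The next lemma replaces them by simpler ones. The replacements may overlap the other polygons of $\cP$, so the algorithm will choose between using them and recursing.

Let $Q'$ consist of $Q$, the corners of $\Omega$, and all possible endpoints of walls, so $|Q'|=O(|Q|^3)$. A \emph{tile} is a nonempty intersection of $\Omega$ with at most $(5r+4)D+r$ open half-planes, each bounded by a line through two points of $Q'$. There are $s^{O(rD)}$ tiles. A \emph{region} is an intersection of $\Omega$ with at most $D$ parts of splits.

\begin{lemma}\label{lem:tile}
Given at most $r$ pairwise disjoint $Q$-polygons in a region $R$, there are pairwise disjoint tiles in $R$, one containing the interior of each polygon.
\end{lemma}

\begin{proof}
Let $P$ be a $Q$-polygon, and let $P'$ be a segment or convex polygon with vertices in $Q'$ that is disjoint from $P$. The polygon $P-P'$ does not contain the origin, so the line through one of its edges separates it strictly from the origin. That edge is parallel to an edge of $P$ or of $P'$ that is extreme in the corresponding direction. The line through the latter edge has $P$ and $P'$ in opposite closed half-planes, and it passes through two points of $Q'$.

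Choose such a line for every pair of the given polygons, and for every given polygon and every fence segment of the parts defining $R$. For each polygon, intersect $\Omega$ with the open half-planes of its lines that contain its interior. The results are pairwise disjoint tiles. Each tile is connected, meets every part defining $R$, and avoids the fence of that part. It therefore lies in $R$.
\end{proof}

\subsection{Approximating the Utilitarian Welfare}

A \emph{proposal} is a set $X$ of pairs $(i,T)$, where $i$ is a player and $T$ is a tile, in which distinct pairs have disjoint tiles. A player may appear several times, and will eventually keep only her best tile. For a vector $a\in\mathbb{R}_{\geq0}^n$ of values already secured, define
\[
(a\oplus X)_i=\max\big(\{a_i\}\cup\{v_i(T):(i,T)\in X\}\big),\qquad
\gain(X\mid a)=\sum_i\big((a\oplus X)_i-a_i\big).
\]
We run Algorithm~\ref{alg:divide} as $\textsc{Divide}(\Omega,D,0)$ and give each player her best tile in the returned proposal. Since the parts of a split are disjoint, every candidate is a proposal with tiles in $R$.

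\begin{algorithm}[ht]
\DontPrintSemicolon
\KwData{A region $R$, a remaining depth $d$, and a vector $a$.}
\Begin{
\lIf{$d=0$}{\Return{$\emptyset$}}
Record as a candidate every proposal with at most $r$ pairs and all tiles in $R$\;
\For{every split $U_1,\ldots,U_p$}{
  $X\longleftarrow\emptyset$\;
  \For{$j=1,\ldots,p$}{
    $X\longleftarrow X\cup\textsc{Divide}(R\cap U_j,\ d-1,\ a\oplus X)$\;
  }
  Record $X$ as a candidate\;
}
\Return{a candidate $X$ maximizing $\gain(X\mid a)$}
}
\caption{$\textsc{Divide}(R,d,a)$}\label{alg:divide}
\end{algorithm}

For the analysis, apply Lemma~\ref{lem:split} recursively to the polygons of Lemma~\ref{lem:disc}, with the weights $w_i$. This gives a tree. Its root has the whole family and the region $\Omega$. A node with region $R$ and a nonempty family has one child for each $\cP_j$, with region $R\cap U_j$. A family at depth $D$ has weight at most $\OPT/q^D<\OPT/(8n)$, and is therefore empty.

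For a node $\tau$, let $R_\tau$ be its region. Let $K_\tau$ be the set of players whose polygons belong to $\cP_{\rm stop}$ at $\tau$ or at a descendant of $\tau$. Each depth loses at most a $1/(2q)$ fraction of the total weight, and $D\leq q$. Hence
\begin{equation}\label{eq:kept}
\sum_{i\in K_{\rm root}}w_i\geq\OPT/4 .
\end{equation}

\begin{lemma}\label{lem:greedy}
Let $\tau$ be a node at depth $D-d$ and let $a\geq0$. If $g$ is the gain, relative to $a$, of the proposal returned by $\textsc{Divide}(R_\tau,d,a)$, then
\[
\sum_{i\in K_\tau}(w_i-a_i)^+\leq2d\cdot g .
\]
\end{lemma}

\begin{proof}
We use induction on $d$. If the family at $\tau$ is empty, and in particular if $d=0$, there is nothing to prove. Otherwise $K_\tau$ is the disjoint union of the set $K_0$ of owners of $\cP_{\rm stop}$ at $\tau$ and the sets $K_1,\ldots,K_p$ of the children of $\tau$. By Lemma~\ref{lem:tile}, one candidate gives each $i\in K_0$ a tile worth at least $w_i$. Thus $\sum_{i\in K_0}(w_i-a_i)^+\leq g$.

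Now consider the iteration that uses the split of $\tau$. Let $a^j$ be the vector $a\oplus X$ after the $j$-th recursive call, with $a^0=a$, and let $g'=\sum_i(a_i^p-a_i)\leq g$. Applying the induction hypothesis to each call and summing gives
\[
\sum_{j=1}^p\sum_{i\in K_j}(w_i-a_i^{j-1})^+\leq2(d-1)g'.
\]
Since $a\leq a^{j-1}\leq a^p$, we have $(w_i-a_i)^+\leq(w_i-a_i^{j-1})^++(a_i^p-a_i)$. The sets $K_j$ are disjoint, so
\[
\sum_{j=1}^p\sum_{i\in K_j}(w_i-a_i)^+\leq2(d-1)g'+g'\leq(2d-1)g .
\]
Adding the bound for $K_0$ proves the lemma.
\end{proof}

\begin{theorem}\label{thm:alg}
\textsc{Convex Utilitarian Optimum} has a deterministic algorithm with ratio $O(\log n/\log\log n)$ and running time $s^{O(\log^{11}n)}$.
\end{theorem}

\begin{proof}
The welfare of the output is the gain of $\textsc{Divide}(\Omega,D,0)$ relative to $0$. By Lemma~\ref{lem:greedy} and~\eqref{eq:kept}, it is at least $\OPT/(8D)$, and $D=O(\log n/\log\log n)$.

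Each call makes $s^{O(r)}$ recursive calls, so there are $s^{O(rD)}$ calls in total. Each call also lists $s^{O(r^2D)}$ small proposals. Values of tiles are computed exactly by clipping triangles. A tile lies in a part exactly when it meets the part and avoids its fence, which can be tested in polynomial time. Finally, $r^2D=O(\log^{11}n)$.
\end{proof}

\section{Hardness}

The reduction has two steps. We first amplify the gap of a covering problem on a tree, and then draw the tree in the plane.

\subsection{Hardness of Covering on a Tree}

Let $\Sigma$ be an alphabet whose letters are partitioned into \emph{groups}. We view the words of length $h$ as the leaves of a tree of depth $h$. A set $S\subseteq\Sigma^h$ is \emph{within budget $B$} if, for every word $u$ of length less than $h$ and every group, at most $B$ letters $\sigma$ of that group make $u\sigma$ a prefix of a word in $S$.

\problem{Budgeted Tree Coverage}{An alphabet $\Sigma$ partitioned into groups, integers $H$ and $B$, and a list of subsets of $\Sigma^H$, called demands.}{Find a set $S\subseteq\Sigma^H$ within budget $B$ that meets as many demands as possible.}

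We use two published results.
\begin{itemize}
\item \textbf{Gap formulas}~\cite{Has01}. A polynomial-time reduction maps each 3SAT instance to a formula $\varphi$ with three distinct variables in every clause. If the instance is satisfiable, so is $\varphi$. Otherwise, every assignment violates at least $1/10$ of the clauses of $\varphi$.
\item \textbf{Expanders.} For every finite set $J$ and every $0<\eta<1/2$, one can construct a regular multigraph on $J$ of degree $(1/\eta)^{O(1)}$, in time polynomial in $|J|$ and $1/\eta$, with the following property. If $F,G:J\to[0,1]$ have means $\alpha,\beta$ and $(g,g')$ is a uniformly random directed edge, then
\begin{equation}\label{eq:mix}
\E[F(g)G(g')]\geq\alpha\beta-\eta\sqrt{\alpha\beta}.
\end{equation}
This is the expander mixing lemma~\cite{HLW06}, applied to a power of a constant-degree expander with loops added. Such expanders can be constructed on every number of vertices~\cite[Lemma~2.1]{Din07}.
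\end{itemize}

Fix such a formula $\varphi$, of length $N$, and an integer $H\geq2$. Set
\[
\eta=\frac1{240H},\qquad M=4320H^2,\qquad B=M+18H=(1+\eta)M .
\]
The \emph{questions} are the variables and the clauses of $\varphi$. The \emph{answers} to a variable are $0$ and $1$, and the answers to a clause are the seven assignments to its variables that satisfy it. A letter is a triple $(z,a,t)$, consisting of a question $z$, an answer $a$ to $z$, and a copy number $t\in\{0,\ldots,M-1\}$. Letters with the same question form a group. A \emph{test} is a triple $(C,\xi,c)$, consisting of a clause $C$, a variable $\xi$ of $C$, and a bit $c$.

We define index sets $J_h$ and demands $\Lambda(j)\subseteq\Sigma^h$, for $j\in J_h$, by recursion. The set $J_0$ has one element, whose demand contains only the empty word. An element $j$ of $J_h$ consists of a test $(C,\xi,c)$, two copy numbers $t,t'$, and a directed edge $(g,g')$ of the expander on $J_{h-1}$. Its demand is
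\[
\Lambda(j)=(\xi,c,t)\,\Lambda(g)\ \cup\bigcup_{a:\ a(\xi)\neq c}(C,a,t')\,\Lambda(g'),
\]
where juxtaposition means prefixing every word by the given letter, and $a$ ranges over answers to $C$. At most four answers appear in the union. Hence $|\Lambda(j)|\leq5^h$ and $|J_H|=(NH)^{O(H)}$.

If $\varphi$ is satisfiable, fix a satisfying assignment. Call a word \emph{honest} if in each of its letters the answer is the one given by this assignment.

\begin{lemma}\label{lem:tree}
Let $0\leq h\leq H$. If $\varphi$ is satisfiable, every demand of $J_h$ contains an honest word. If every assignment violates at least $1/10$ of the clauses, every set $S\subseteq\Sigma^h$ within budget $B$ meets at most a $120/(120+h)$ fraction of the demands of $J_h$.
\end{lemma}

\begin{proof}
Both statements are trivial for $h=0$, and we proceed by induction. For the first, if the assignment gives $\xi$ the value $c$, then $(\xi,c,t)$ is honest. Otherwise the honest answer $a$ to $C$ has $a(\xi)\neq c$. In both cases we append an honest word from $\Lambda(g)$ or $\Lambda(g')$, respectively.

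For the second statement, put $b=120/(119+h)$, so that $1/H\leq b\leq1$. For a letter $\sigma$, let $S_\sigma=\{u:\sigma u\in S\}$. This set is within budget, so it meets at most a $b$ fraction of the demands of $J_{h-1}$. Let $m(z,a)$ be the number of $t$ for which $S_{(z,a,t)}$ is nonempty. The budget gives $\sum_a m(z,a)\leq B$. Thus for each question $z$ there is a probability distribution $p(z,\cdot)$ on its answers with $p(z,a)\geq m(z,a)/B$.

For a test $(C,\xi,c)$, put $X=p(\xi,c)$ and $Y=\sum_{a:\,a(\xi)\neq c}p(C,a)$. Over a uniformly random test,
\begin{equation}\label{eq:xy}
\E[X+Y]=1\qquad\text{and}\qquad\E[XY]\geq1/60 .
\end{equation}
The equality follows by averaging over $c$. For the inequality, draw an answer to each question independently according to $p$. Then $\E[XY]$ is half the probability that the answers to a random clause and a random variable of it disagree. The answers to the variables violate at least $1/10$ of the clauses. The answer to each violated clause disagrees with at least one of its three variables. So $\E[XY]\geq\frac12\cdot\frac1{10}\cdot\frac13$.

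Now fix the test. Let $F(g)$ be the fraction of $t$ for which $S_{(\xi,c,t)}$ meets $\Lambda(g)$. Let $G(g')$ be the fraction of $t'$ for which $S_{(C,a,t')}$ meets $\Lambda(g')$ for some $a$ with $a(\xi)\neq c$. By the induction hypothesis and a union bound, their means satisfy
\[
\alpha\leq(1+\eta)bX,\qquad\beta\leq(1+\eta)bY .
\]
The copy numbers $t,t'$ are independent. Therefore, among the demands with this test, the fraction met by $S$ is
\begin{align*}
\E\big[F(g)+G(g')-F(g)G(g')\big]&\leq\alpha+\beta-\alpha\beta+\eta\sqrt{\alpha\beta}\\
&\leq b(X+Y)-b^2XY+2\eta b(X+Y).
\end{align*}
The first inequality is~\eqref{eq:mix}. The second holds because $\alpha+\beta-\alpha\beta$ is nondecreasing and 1-Lipschitz in each argument on $[0,1]^2$, and $\sqrt{\alpha\beta}\leq(\alpha+\beta)/2\leq b(X+Y)$. Averaging over the tests and using~\eqref{eq:xy} and $2\eta\leq b/120$, we find that the fraction of all demands met by $S$ is at most
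\[
b-\frac{b^2}{60}+2\eta b\ \leq\ b-\frac{b^2}{120}\ =\ \frac{120(118+h)}{(119+h)^2}\ \leq\ \frac{120}{120+h}. \qedhere
\]
\end{proof}

\subsection{Hardness of Maximizing Utilitarian Welfare}

We draw each word as a strip running from the bottom of the cake to the top. Inside it, each question has a band, and each answer to the question is a family of $M$ parallel strips in that band. Different answers have different slopes, so their strips cross repeatedly.

\paragraph{The Strips.}
Number the questions $0,\ldots,Z-1$, and number the answers to each question by distinct integers in $\{0,\ldots,6\}$. Let $\omega_h=(ZB)^{-h}$ and $\omega=\omega_H$. For a word $u=(z_1,a_1,t_1)\cdots(z_h,a_h,t_h)$, define
\[
\ell_u(y)=\sum_{e=1}^h\omega_e\,(z_eB+t_e+3Ha_ey).
\]
The \emph{strip} of $u$ is $\{(x,y):0\leq y\leq1,\ \ell_u(y)\leq x\leq\ell_u(y)+\omega_h\}$. The strip of the empty word is the cake. Since $t+3Hay+1\leq B$, the strip of $u(z,a,t)$ lies in the \emph{band}
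\[
\ell_u(y)+zB\omega_{h+1}\ \leq\ x\ \leq\ \ell_u(y)+(z+1)B\omega_{h+1}.
\]
These $Z$ bands subdivide the strip of $u$.

For a word $u$ of length $H$, both $\ell_u(0)$ and the slope of $\ell_u$ are integer multiples of $\omega$. Their digits in base $ZB$ determine $u$. Hence, for distinct $u,u'\in\Sigma^H$,
\begin{equation}\label{eq:distinct}
\ell_{u'}(y)-\ell_u(y)=\omega(k_1+k_2y)\quad\text{for some integers }(k_1,k_2)\neq(0,0).
\end{equation}

\paragraph{The Players.}
Let $\theta=5^{-H}/H$. For each $j\in J_H$ we create $12H5^H/(\theta^2\omega)$ players with demand $\Lambda(j)$, and we let $n$ be the total number of players. Cut the strip of each word of length $H$ into $n$ parallel \emph{slivers} of width $\omega/n$, numbered from left to right.

Consider player $i$, with demand $\Lambda(j)$. For every $u\in\Lambda(j)$, she has mass~1 spread uniformly over the $i$-th sliver of $u$. We call these \emph{her} slivers. She also has mass $5^H-|\Lambda(j)|$ spread uniformly over the cake. Every player has total mass $5^H$, so dividing by $5^H$ normalizes the valuations. We state values before this division. The instance can be written down in time $(NH)^{O(H)}$.

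\begin{lemma}\label{lem:geom}
If $\varphi$ is satisfiable, some convex division gives every player one of her slivers, and so has welfare at least $n$. If every assignment violates at least $1/10$ of the clauses, every convex division has welfare at most $124n/H$.
\end{lemma}

\begin{proof}
Suppose that $\varphi$ is satisfiable. At the first letter where two honest words of length $H$ differ, either the questions differ, or the questions and answers agree and the copy numbers differ. In both cases their strips have disjoint interiors. By Lemma~\ref{lem:tree}, every player has an honest word in her demand, and we give her the interior of her sliver of that word.

For the second statement, fix a convex division $A$. The \emph{share} of player $i$ in one of her slivers is the fraction of its area contained in $A_i$. Choose a sliver in which her share is largest, and call it her \emph{main} sliver. We bound separately the value from the main slivers, from the other slivers, and from the uniform masses.

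\emph{Main slivers.} Let $I_i$ be the set of heights at which $A_i$ meets the main sliver of player $i$. By convexity $I_i$ is an interval, and her main share is at most $|I_i|$. Call $i$ \emph{active} at height $y$ if $[y-1/H,\,y+1/H]\subseteq I_i$. In that case $A_i$ contains a segment that lies in her main sliver and runs from height $y-1/H$ to height $y+1/H$. Let $S_y$ be the set of words of the main slivers of the players active at $y$.

We claim that $S_y$ is within budget $B$. Let $u$ have length $h$, and let $u(z,a,t)$ and $u(z,a',t')$ be distinct prefixes of words in $S_y$. We show that the sections of their strips at height $y$ have disjoint interiors. This is clear if $a=a'$. Suppose that $a\neq a'$ and the sections meet. The left edges of the strips then differ by at most $\omega_{h+1}$ at height $y$, and their slopes differ by at least $3H\omega_{h+1}$. So one strip is strictly to the left of the other at height $y-1/H$, and strictly to its right at height $y+1/H$. The two strips contain the segments of two different active players, and these segments must cross. This contradicts the disjointness of their pieces. Finally, all the sections for the question $z$ have width $\omega_{h+1}$ and lie in a band of width $B\omega_{h+1}$, so there are at most $B$ of them. This proves the claim.

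The demand of every player active at $y$ meets $S_y$. By Lemma~\ref{lem:tree}, at most $120n/H$ players are active at any height. Player $i$ is active on a set of heights of measure at least $|I_i|-2/H$. Integrating over $y$ shows that the main shares sum to at most $122n/H$.

\emph{Other slivers.} Call a player \emph{wide} if she has share at least $\theta$ in two of her slivers. A player who is not wide gets at most $5^H\theta=1/H$ from her non-main slivers. We show that there are few wide players, because their pieces have large area.

Let player $i$ have share at least $\theta$ in her slivers of $u$ and $u'$. The closure of $A_i$ contains two points $p_1,p_2$ of the first sliver whose heights differ by at least $\theta$. It also contains two such points of the second sliver. By~\eqref{eq:distinct}, one of the latter, say $p_3$, is at a height where $|\ell_{u'}-\ell_u|\geq\theta\omega/2$. Apply the area-preserving shear and translation that send the left edge of the first sliver to the line $x=0$. The points $p_e=(x_e,y_e)$ then satisfy $|x_1|,|x_2|\leq\omega/n$ and $|x_3|\geq\theta\omega/2-\omega/n$. Twice the area of their triangle is
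\[
|x_1(y_2-y_3)+x_2(y_3-y_1)+x_3(y_1-y_2)|\ \geq\ \frac{\theta^2\omega}2-\frac{3\omega}n\ \geq\ \frac{\theta^2\omega}4,
\]
since $n\geq12/\theta^2$. Thus $A_i$ has area at least $\theta^2\omega/8$. There are at most $8/(\theta^2\omega)$ wide players, and each has value at most $5^H$.

\emph{Uniform masses.} The pieces have total area at most~1, so these contribute at most $5^H$.

Altogether, by the choice of $n$,
\[
u(A)\ \leq\ \frac{122n}H+\frac nH+\frac{8\cdot5^H}{\theta^2\omega}+5^H\ \leq\ \frac{124n}H. \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:hard}
Unless P=NP, \textsc{Convex Utilitarian Optimum} has no polynomial-time algorithm with a constant ratio. Unless ETH fails, it has no quasi-polynomial-time algorithm with ratio $o(\log n/\log\log n)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:geom}, any algorithm with ratio below $H/124$ on our instance decides the original 3SAT instance: we run it and check whether the welfare exceeds $124n/H$. For constant $H$ the reduction takes polynomial time, which proves the first statement.

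For the second, suppose that an algorithm runs in time $2^{O((\log s)^k)}$ for some $k\geq1$ and has ratio $o(\log n/\log\log n)$. Start from a 3SAT instance with $\nu$ variables and no repeated clauses, so that $N=\nu^{O(1)}$, and take $H=\lceil\nu^{1/(2k)}\rceil$. Then $n\geq H$ and $\log n\leq\log s=O(H\log H)$. It follows that $\log n/\log\log n=O(H)$, so the ratio is below $H/124$ for large $\nu$. The total running time is $2^{O(\sqrt\nu\log^k\nu)}=2^{o(\nu)}$, contradicting ETH.
\end{proof}

\section{Welfare Maximization with Other Shapes}

In this section the optimum is taken over divisions into pieces of the stated shape. We first observe that the lower bounds do not depend on the exact choice of convex pieces.

\begin{corollary}
Theorem~\ref{thm:hard} also holds if the pieces must be triangles, or rectangles of arbitrary orientation, or simple polygons with at most $k$ vertices for a fixed $k\geq3$.
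\end{corollary}

\begin{proof}
A sliver is a parallelogram with short sides of length at most $1/2$ and long sides of length at least~1. It therefore contains a triangle and a rectangle of at least half its area. So the optimum is at least $n/2$ when $\varphi$ is satisfiable. In the other case, Lemma~\ref{lem:geom} applies directly to triangles and rectangles. A simple polygon with at most $k$ vertices can be cut into fewer than $k$ triangles. Keeping each player's best triangle gives a convex division, so the welfare with such polygons is at most $124kn/H$. In all cases the gap is still $\Omega(H)$.
\end{proof}

Our reduction uses strips of many different slopes. When the pieces must be parallel to the axes, the stabbing-line technique of Agarwal, van Kreveld and Suri~\cite{AKS98} gives a polynomial-time algorithm.

\begin{theorem}
If the pieces must be axis-parallel rectangles, the optimal utilitarian welfare can be approximated within $O(\log n)$ in polynomial time.
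\end{theorem}

\begin{proof}
Using binary search for approximate quantiles of each valuation, cut the cake into $O(n^2)$ columns and $O(n^2)$ rows, each worth at most $1/(8n)$ to every player. Shrinking every rectangle of a division to this grid loses at most $1/2$ in total, which is at most half the optimum. Add empty columns so that there are $2^L$ of them, with $L=O(\log n)$. A \emph{block} of level $e$ is one of the $2^e$ consecutive groups of $2^{L-e}$ columns.

Cut each rectangle with more than one column along the middle line of the smallest block containing it. Every resulting rectangle, and every one-column rectangle, lies in a block of some level $e\in\{1,\ldots,L\}$ and touches the left or the right edge of that block. Classify them by the level and the edge. One of the $2L$ classes has at least a $1/(2L)$ fraction of the value, and contains at most one rectangle per player. Rectangles of this class in the same block touch the same edge, so they use disjoint rows and can be widened to the whole block.

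It remains to choose, for a given level, disjoint runs of rows within blocks, at most one for each player. Placing the blocks end to end turns this into the problem of selecting disjoint weighted intervals from explicit lists, at most one from each list. That problem has a polynomial-time 2-approximation~\cite{BBFNS01}. Trying all levels gives the ratio $8L$.
\end{proof}

\section{Open Problems}

The main remaining question concerns polynomial time. Can the ratio of Theorem~\ref{thm:alg}, or any polylogarithmic ratio, be achieved for convex pieces in polynomial time? Further questions include:

\begin{itemize}
\item \emph{Axis-Parallel Rectangles:} Our lower bound does not cover this case. Is a constant factor possible?
\item \emph{Higher Dimensions:} The lower bound carries over to higher dimensions by taking the product of each valuation with the uniform measure on a cube, and averaging over planar sections. The algorithm relies on planar separators. Is there a polylogarithmic approximation in three dimensions?
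\item \emph{Egalitarian Welfare:} Projecting onto a line and dividing proportionally gives every player a convex piece worth $1/n$. How much better can one approximate the egalitarian optimum in the plane?
\end{itemize}

\begin{thebibliography}{99}\small

\bibitem{AHW19} A.~Adamaszek, S.~Har-Peled and A.~Wiese. Approximation schemes for independent set and sparse subsets of polygons. \emph{J. ACM} 66(4), 2019.

\bibitem{AKS98} P.~K. Agarwal, M.~van Kreveld and S.~Suri. Label placement by maximum independent set in rectangles. \emph{Computational Geometry} 11, 1998.

\bibitem{ABKR19} E.~R. Arunachaleswaran, S.~Barman, R.~Kumar and N.~Rathi. Fair and efficient cake division with connected pieces. \emph{WINE}, 2019. arXiv:1907.11019.

\bibitem{ADH13} Y.~Aumann, Y.~Dombb and A.~Hassidim. Computing socially-efficient cake divisions. \emph{AAMAS}, 2013. arXiv:1205.3982.

\bibitem{BB08} M.~Babaioff and L.~Blumrosen. Computationally-feasible truthful auctions for convex bundles. \emph{Games and Economic Behavior} 63(2), 2008.

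\bibitem{BDDHS26} S.~Bandopadhyay, A.~Datta, P.~Dey, A.~Hota and A.~Sahu. Fair, efficient and connected allocations on graphs. arXiv:2608.18703, 2026.

\bibitem{BBFNS01} A.~Bar-Noy, R.~Bar-Yehuda, A.~Freund, J.~Naor and B.~Schieber. A unified approach to approximating resource allocation and scheduling. \emph{J. ACM} 48(5), 2001.

\bibitem{BCKO08} M.~de Berg, O.~Cheong, M.~van Kreveld and M.~Overmars. \emph{Computational Geometry: Algorithms and Applications}. Third edition, Springer, 2008.

\bibitem{CP05} C.~Chekuri and M.~P\'al. A recursive greedy algorithm for walks in directed graphs. \emph{FOCS}, 2005.

\bibitem{Din07} I.~Dinur. The PCP theorem by gap amplification. \emph{J. ACM} 54(3), 2007.

\bibitem{Fei98} U.~Feige. A threshold of $\ln n$ for approximating set cover. \emph{J. ACM} 45(4), 1998.

\bibitem{GN20} R.~Ghuge and V.~Nagarajan. Quasi-polynomial algorithms for submodular tree orienteering and other directed network design problems. \emph{SODA}, 2020.

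\bibitem{GLL19} F.~Grandoni, B.~Laekhanukit and S.~Li. $O(\log^2k/\log\log k)$-approximation algorithm for directed Steiner tree: a tight quasi-polynomial-time algorithm. \emph{STOC}, 2019.

\bibitem{HK03} E.~Halperin and R.~Krauthgamer. Polylogarithmic inapproximability. \emph{STOC}, 2003.

\bibitem{Has01} J.~H{\aa}stad. Some optimal inapproximability results. \emph{J. ACM} 48(4), 2001.

\bibitem{HLW06} S.~Hoory, N.~Linial and A.~Wigderson. Expander graphs and their applications. \emph{Bull. AMS} 43(4), 2006.

\bibitem{INW94} R.~Impagliazzo, N.~Nisan and A.~Wigderson. Pseudorandomness for network algorithms. \emph{STOC}, 1994.

\bibitem{IP01} R.~Impagliazzo and R.~Paturi. On the complexity of $k$-SAT. \emph{J. Comput. Syst. Sci.} 62(2), 2001.

\bibitem{KRS24} Y.~Kawase, B.~Roy and M.~A. Sanpui. Contiguous allocation of indivisible items on a path. arXiv:2401.04318, 2024.

\bibitem{LT80} R.~J. Lipton and R.~E. Tarjan. Applications of a planar separator theorem. \emph{SIAM J. Comput.} 9(3), 1980.

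\bibitem{Seg22} E.~Segal-Halevi. Redividing the cake. \emph{Autonomous Agents and Multi-Agent Systems} 36, 2022.

\bibitem{SNHA17} E.~Segal-Halevi, S.~Nitzan, A.~Hassidim and Y.~Aumann. Fair and square: cake-cutting in two dimensions. \emph{J. Mathematical Economics} 70, 2017.

\bibitem{SNHA20} E.~Segal-Halevi, S.~Nitzan, A.~Hassidim and Y.~Aumann. Envy-free division of land. \emph{Mathematics of Operations Research} 45(3), 2020.

\end{thebibliography}

\end{document}
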